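\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\bez}{\mathbb Z}
\newcommand{\mean}{\mathop{\mathbb E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Counting the terms in monochromatic sums of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
If the squares are coloured with $K$ colours, then every large enough integer
is a sum of boundedly many squares, all of one colour. S\'ark\"ozy asked how
many terms are needed. Upper and lower bounds of the shape
$K\exp(c\log K/\log\log K)$ are known, but with different values of $c$.

We answer this question up to a constant factor. The number of terms has order
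$2^rK\log\log K$, where $r$ is the largest integer such that the product of
$(p-1)/2$ over the first $r$ odd primes $p$ is at most $K$. This is a special
case of a result for every exponent $k\geq2$: the number of $k$th powers needed
has the same order as the largest squarefree modulus with at most $K$
invertible $k$th power residues. The order is the same if only $k$th powers of
primes may be used.
\end{abstract}

\section{Introduction}

Suppose that the squares $1,4,9,\ldots$ are coloured with $K$ colours, and that
we wish to write a large integer $n$ in the form
\[
n=x_1^2+x_2^2+\cdots+x_h^2
\]
with all of the terms the same colour. (Terms may be repeated, and the colour
may depend on $n$.) How large must we allow $h$ to be? For $K=1$, Lagrange's
theorem says that four terms are enough. In \cite{Sb}, S\'ark\"ozy asked for the
answer as a function of $K$, and also asked the corresponding question for the
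primes. It will be convenient to have notation that covers both.

\begin{definition}\label{defs}
Let $k$ and $K$ be positive integers. Then $s_k(K)$ is the least $s$ such that,
whenever the positive $k$th powers are coloured with $K$ colours, every
sufficiently large integer is a sum of at most $s$ of them, all of one colour.
The number $s_k^*(K)$ is defined in the same way, using only the $k$th powers
of primes.
\end{definition}

Any colouring of the $k$th powers restricts to a colouring of the $k$th powers
of primes, so $s_k(K)\leq s_k^*(K)$.

The first bounds were given by Hegyv\'ari and Hennecart \cite{HH}. For the
primes, their lower bound was matched by Ramana and Ramar\'e \cite{RR}, so that
$s_1^*(K)$ is known to have order $K\log\log K$.

The squares have proved more stubborn. It was shown in \cite{HH} that
\[
K\exp\left(\frac{(\log 2+o(1))\log K}{\log\log K}\right)\leq s_2(K)
\ll (K\log K)^5 .
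\]
The upper bound was lowered to $K^{2+o(1)}$ by Akhilesh and Ramana \cite{AR},
and then by Prakash, Ramana and Ramar\'e \cite{PRR} to
\[
K\exp\left(\frac{(c+o(1))\log K}{\log\log K}\right)
\]
for a certain constant $c>\log 2$. Bounds of these two shapes were obtained for
$s_2^*(K)$ by Chen \cite{Che} and by Mallesham, Prakash and Ramana \cite{MPR}
respectively. These are the best results that we know of. They leave a gap
larger than any power of $\log K$.

The lower bound comes from a congruence. If we colour squares by their residues
modulo $q$, then a multiple of $q$ cannot be formed from fewer than $q$ terms
of one invertible class. To make the most of this, one should choose $q$ as
large as the supply of colours permits.

\begin{definition}\label{defq}
Fix $k$. For squarefree $q$, let $R_q$ be the set of $k$th powers of invertible
elements of $\bez_q=\bez/q\bez$, and let
\[
m(q)=|R_q|=\prod_{p\mid q}\frac{p-1}{\gcd(k,p-1)} .
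\]
For real $y\geq1$, let $Q_k(y)$ be the largest squarefree $q$ with $m(q)\leq y$.
\end{definition}

The purpose of this paper is to show that no colouring does better than this by
more than a constant factor: for each $k\geq2$,
\[
s_k(K)\asymp s_k^*(K)\asymp Q_k(K),
\]
where the implied constants depend only on $k$.

Our starting point is an idea that Barber, Hindman, Leader and Strauss
\cite{BHLSa} used to tell subgroups of the rationals apart by their partition
regular systems. However irregular a large colour class $C$ may be, once enough
terms are allowed the set $C-(C+\cdots+C)$ contains all of the multiples of
some fixed integer, and from then on divisibility is the only obstruction to
solving equations in $C$. The proof of this fact, given in \cite{BHLSb}, counts
disjoint translates, and the number of terms that it needs is linear in the
reciprocal of the density. We use the same argument in a finite cyclic group.
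(In the earlier work on S\'ark\"ozy's problem, the corresponding role is played
by his finite addition theorem \cite{Sa}.) Because the dependence is linear,
only a constant factor is lost at this step.

Of course, a set of $k$th powers has density zero. So what we must show is
that, for some colour class, the sums of a \emph{fixed} number of terms already
have density at least a constant times $1/Q_k(K)$. In \cite{RR} and \cite{PRR}
the density of such a sumset is estimated through the additive energy of the
whole colour class. We use energy only inside a single residue class, where it
is easy to estimate sharply, and we combine the residue classes by means of a
sumset inequality that can be proved one prime at a time
(Lemma~\ref{product}). This inequality is the main new ingredient.

In Section~\ref{general} we prove (Theorem~\ref{frobenius}) a result about
arbitrary dense sets of primes, with no mention of colourings. In
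Section~\ref{applications} we deduce the estimate above (Theorem~\ref{main}),
and make it explicit for the squares (Theorem~\ref{squares}). In particular,
the constant $\log2$ of Hegyv\'ari and Hennecart turns out to be the truth, and
for $k$th powers it becomes $\log k$ (Theorem~\ref{higher}). Some questions
that remain are collected at the end.

The analytic input is classical, and is set out in Section~\ref{sums}.

\section{Exponential sums over primes}\label{sums}

From now on $k\geq2$ is fixed, and $p$ always denotes a prime. We write
$f\ll g$ or $f=O(g)$ if $|f|\leq Cg$ for a constant $C$ depending only on $k$,
and $f\asymp g$ if $f\ll g\ll f$; any other dependence is shown by a subscript.
As usual, $e(\theta)=e^{2\pi i\theta}$, the distance from $\theta$ to the
nearest integer is $\|\theta\|$, and $\varphi$ is Euler's function. Throughout,
$X$ is a large real number and $L=\log X$.

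We shall use the Siegel--Walfisz theorem, together with the following results
from \cite{Hua}.

\begin{lemma}\label{hua}
\begin{enumerate}[{\rm (a)}]
\item There is a constant $c_1=c_1(k)>0$ such that, with $v=2^{k-1}$, the
equation $x_1^k+\cdots+x_v^k=y_1^k+\cdots+y_v^k$ has $O(X^{2^k-k}L^{c_1})$
solutions in positive integers not exceeding $X$.
\item For each $c>0$ there is a $D\geq1$ with the following property. If $r$
and $W$ are coprime, and $\theta$ is not within $L^DX^{-k}$ of any rational
with denominator at most $L^D$, then
\[
\sum_{\substack{X/2<p\leq X\\ p\equiv r\ ({\rm mod}\ W)}}(\log p)\,e(\theta p^k)
=O_{c,W}(XL^{-c}).
\]
\item If $a$ and $q$ are coprime and $\epsilon>0$, then the sum of $e(ax^k/q)$
over the invertible $x\in\bez_q$ is $O_\epsilon(q^{1/2+\epsilon})$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are Theorem~4, Theorem~10 and Lemma~8.5 of \cite{Hua}. Theorem~10 is
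stated for unweighted sums and rational $\theta$. In our situation Dirichlet's
theorem gives a reduced fraction $a/q$ with $L^D<q\leq X^kL^{-D}$ and
$|\theta-a/q|\leq X^{-k}$, so (b) follows from it by partial summation.
\end{proof}

To remove the bias of the $k$th powers modulo small primes, we pass to a
residue class. This is the `$W$-trick' of Green \cite{G}, which was adapted to
powers of primes by Chow \cite{Cho}. We only need the case where the modulus is
fixed as $X\to\infty$, and we give the details.

Let $w\geq k$ be an integer, and put
\[
V=\prod_{p\leq w}p,\qquad W=2V,\qquad M=\frac{X^k}{kW}.
\]
Let $r$ be coprime to $W$, with $1\leq r<W$, and let
$\psi(x)=(x^k-r^k)/(kW)$. If $x\equiv x'\equiv r\pmod W$ and $p\leq w$, then the
$p$-adic valuations satisfy $v_p(x^k-x'^k)=v_p(x-x')+v_p(k)$. (This is the
usual rule for lifting the exponent; it holds for $p=2$ because $4$ divides
$W$.) Hence $\psi$ takes integer values on the class of $r$ modulo $W$. Also,
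if all prime factors of $q$ are at most $w$, then on this class
\begin{equation}\label{lift}
\psi(x)\equiv\psi(x')\pmod q\quad\text{if and only if}\quad
x\equiv x'\pmod{qW}.
\end{equation}

Let $P_r$ be the set of primes in $(X/2,X]$ that are congruent to $r$ modulo
$W$. Give each prime the weight $\mu(p)=2\varphi(W)X^{-1}\log p$, and write
$\mu(B)$ for the total weight of a set $B$. Then $\mu(P_r)\to1$ as
$X\to\infty$, and we shall always take $X$ large enough that $\mu(P_r)\leq2$.
For $B\subseteq P_r$ let
\[
\Phi_B(\alpha)=\sum_{p\in B}\mu(p)\,e(\alpha\psi(p)),
\]
and let $\Phi=\Phi_{P_r}$. The point of the next lemma is that its implied
constants do not depend on $w$.

\begin{lemma}\label{uniform}
Let $X$ be sufficiently large in terms of $w$. Then there is a finitely
supported function $\rho:\bez\to[0,\infty)$, with $\max\rho\ll1/M$, such that
$I(\alpha)=\sum_j\rho(j)e(\alpha j)$ satisfies
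\[
\sup_\alpha|\Phi(\alpha)-I(\alpha)|\ll w^{-1/3}.
\]
Moreover,
\[
\int_0^1|\Phi(\alpha)|^{2^{k+1}}\,d\alpha\ll\frac1M .
\]
\end{lemma}

\begin{proof}
In this proof $o(1)$ refers to $X\to\infty$ with $w$ fixed. Let $\xi$ be a
uniformly random real number in $(X/2,X]$. The density of $\psi(\xi)$ is
supported on an interval, on which it is monotonic and at most $2^k/(kM)$. Let
$\rho(j)$ be the probability that $\lfloor\psi(\xi)\rfloor=j$, and let
$J(\beta)$ be the expectation of $e(\beta\psi(\xi))$. Then $\max\rho\ll1/M$ and
$|I(\beta)-J(\beta)|\leq2\pi|\beta|$. Integration and summation by parts give
\[
J(\beta)\ll(1+M|\beta|)^{-1}\qquad\text{and}\qquad
I(\alpha)\ll(1+M\|\alpha\|)^{-1}.
\]

Take $D$ as in Lemma~\ref{hua}(b), with $c=c_1+2$. Call $\alpha$ \emph{major}
if $\alpha=a/q+\beta$ with $a$ and $q$ coprime, $1\leq q\leq L^D$ and
$|\beta|\leq L^D/M$, and call it \emph{minor} otherwise.

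If $\alpha$ is minor, then Lemma~\ref{hua}(b) applies to $\theta=\alpha/(kW)$,
so $\Phi(\alpha)=O_w(L^{-c_1-2})$. Also $\|\alpha\|>L^D/M$, so
$I(\alpha)=o(1)$. By Lemma~\ref{hua}(a),
$\int_0^1|\Phi|^{2^k}=O_w(L^{2^k+c_1}X^{-k})$. Thus the minor $\alpha$
contribute $o(1/M)$ to $\int_0^1|\Phi|^{2^{k+1}}$.

Now let $\alpha=a/q+\beta$ be major. Write $q=q_1q_2$, where the prime factors
of $q_1$ are at most $w$ and those of $q_2$ are greater than $w$. The residue of
$\psi(x)$ modulo $q_1$ depends only on $x$ modulo $q_1W$, by (\ref{lift}). Its
residue modulo $q_2$ depends only on $x$ modulo $q_2$, since $kW$ is invertible
modulo $q_2$. Splitting $P_r$ into classes modulo $qW$, and using the
Siegel--Walfisz theorem and partial summation, we obtain
\[
\Phi(\alpha)=\gamma(q,a)J(\beta)+O_w(L^{-D}),
\]
where $\gamma(q,a)$ is the mean of $e(a\psi(x)/q)$ over the invertible
$x\in\bez_{qW}$ with $x\equiv r\pmod W$. By the Chinese remainder theorem,
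$\gamma(q,a)$ is the product of a mean over $x$ modulo $q_1W$ and a mean over
$x$ modulo $q_2$. The first factor vanishes if $q_1>1$, because (\ref{lift})
shows that $\psi(x)$ takes each value modulo $q_1$ exactly once. The second is
$O(q_2^{-1/3})$, by Lemma~\ref{hua}(c). So $\gamma(q,a)\ll q^{-1/3}$ for all
$q$, and $\gamma(q,a)=0$ for $1<q\leq w$.

If $q=1$, it follows that $\Phi(\alpha)=I(\alpha)+o(1)$. If $q>1$, then
$\Phi(\alpha)=O(w^{-1/3})+o(1)$, while $I(\alpha)=o(1)$ because
$\|\alpha\|\geq L^{-D}/2$. This proves the first estimate. Finally, the major
$\alpha$ in $[0,1]$ have measure $O(L^{3D}/M)$, and $2^{k+1}\geq8$, so their
contribution to the integral is
\[
\ll\sum_{q=1}^\infty q^{1-8/3}\int_{-\infty}^\infty
\frac{d\beta}{(1+M|\beta|)^8}+O_w\!\left(\frac{L^{-5D}}M\right)
\ll\frac1M .\qedhere
\]
\end{proof}

\section{General results}\label{general}

In this section we show that the $k$th powers of a dense set of primes in
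$(X/2,X]$ represent every integer from a certain point on, and we say where
that point is. For subsets of a commutative group we write
\begin{align*}
A+B&=\{a+b:a\in A,\ b\in B\},\\
hA&=A+\cdots+A\quad(h\text{ times}),
\end{align*}
and for a set $B$ of primes we write $B^{(k)}=\{p^k:p\in B\}$.

We begin with the passage from a dense set to a subgroup. The first lemma is a
finite form of one of the steps in \cite[Section~3]{BHLSb} that lead to
\cite[Lemma~3.2]{BHLSa}.

\begin{lemma}\label{symmetric}
Let $G$ be a finite commutative group, and let $T\subseteq G$ with $0\in T$ and
$T=-T$. If $h\geq3|G|/|T|$, then $hT$ is a subgroup of $G$.
\end{lemma}

\begin{proof}
Suppose that some $x$ in the subgroup generated by $T$ is not in $hT$. Write
$x$ as a sum of $l$ elements of $T$ with $l$ minimal, so that $l>h$, and let
$x_0=0,x_1,\ldots,x_l=x$ be the partial sums. The translates $x_{3i}+T$, for
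$0\leq 3i\leq l$, are pairwise disjoint, since otherwise a block of at least
three terms could be replaced by two. But there are more than $l/3>|G|/|T|$ of
them.
\end{proof}

We are not allowed to subtract, so we need a version for sets that are not
symmetric. This is a well-known consequence of Kneser's theorem (with a better
constant), but it also follows quickly from Lemma~\ref{symmetric}.

\begin{lemma}\label{generate}
Let $G$ be a finite commutative group and let $\sigma>0$. Suppose that $S$
generates $G$, that $0\in S$, and that $|S|\geq\sigma|G|$. Then $hS=G$ for all
$h\geq30/\sigma$.
\end{lemma}

\begin{proof}
Let $j\geq0$ be minimal such that $Y=2^jS$ satisfies $|Y+Y|\leq4|Y|$. Then
$|Y|\geq4^j\sigma|G|$, and in particular $4^j\sigma\leq1$. Some $c\in G$ has at
least $|Y|/4$ representations as a sum of two elements of $Y$. So
$Z=Y\cap(c-Y)$ has at least $|Y|/4$ elements, and $Z=c-Z$. The set
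$T=Z-Z=Z+Z-c$ is symmetric, contains $0$, and has at least $4^{j-1}\sigma|G|$
elements.

By Lemma~\ref{symmetric}, $E=h_1T$ is a subgroup for some
$h_1\leq13/(4^j\sigma)$. Hence $2^{j+1}h_1S$ contains a coset of $E$, and
$2^{j+1}h_1\leq26/\sigma$. The index of $E$ is at most $4/\sigma$. Since $S$
generates $G$ and contains $0$, the sets $E$, $E+S$, $E+2S,\ldots$ each gain at
least one coset until they fill $G$. So at most $4/\sigma$ further terms are
needed.
\end{proof}

Next we consider sums of $k$th power residues. If a subset of $R_q$ has a given
relative density, how small can its sumsets be in $\bez_q$? Modulo a single
prime $p$, we shall see that the worst behaviour is shown by a single point
(relative density $1/m(p)$, and sumsets of density $1/p$) or by the whole of
$R_p$. To pass to a product of primes we state this for functions rather than
sets, in the manner of the Pr\'ekopa--Leindler inequality. This way of making
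sumset estimates multiplicative is familiar; see for example \cite{MRSZ}.

We write $\mean_Yf$ for the mean of a function $f$ over a finite set $Y$. We
shall often use the fact that
\begin{equation}\label{mp}
m(p)\geq\frac{p-1}k\geq\frac p{2k}.
\end{equation}

\begin{lemma}\label{product}
Let $t=4k$, let $1<\lambda\leq2$, and let $q>1$ be squarefree. Suppose that
$f_1,\ldots,f_t:R_q\to[0,\infty)$ and $H:\bez_q\to[0,\infty)$ satisfy
\[
H(b_1+\cdots+b_t)\geq\prod_{j=1}^tf_j(b_j)^{\lambda/t}
\qquad\text{for all }b_1,\ldots,b_t\in R_q .
\]
Then
\[
\mean\nolimits_{\bez_q}H\geq
\prod_{p\mid q}\min\left\{1,\frac{m(p)^\lambda}p\right\}\cdot
\prod_{j=1}^t\Big(\mean\nolimits_{R_q}f_j\Big)^{\lambda/t}.
\]
\end{lemma}

\begin{proof}
Suppose first that $q=p$ is prime, and write $m=m(p)$. We may assume that no
$f_j$ is identically zero and then, by scaling, that each $f_j$ has maximum
value $1$. Let $\sigma_j=\sum_bf_j(b)$, so that $1\leq\sigma_j\leq m$, and
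relabel so that $\sigma_1\geq\cdots\geq\sigma_t$. Let $l=2k$ and let
$\sigma=(\sigma_1+\cdots+\sigma_l)/l$. As $\sigma$ is at least the geometric
mean of $\sigma_1,\ldots,\sigma_t$, it is enough to show that
\begin{equation}\label{oneprime}
\sum_{s\in\bez_p}H(s)\geq\min\{p,m^\lambda\}\,(\sigma/m)^\lambda .
\end{equation}
If $m=1$ then the right-hand side is $1$, and this is clear. So let $m\geq2$.
By (\ref{mp}), we then have $l(m-1)\geq km\geq p-1$.

For $0<v<1$ and $j\leq l$, let $B_j(v)=\{b:f_j(b)>v\}$, and let $a(v)$ be the
mean size of these $l$ sets. Thus $1\leq a(v)\leq m$ and
$\int_0^1a(v)\,dv=\sigma$. For each $j>l$, fix a point $b_j$ with $f_j(b_j)=1$.
At every point of
\[
B_1(v)+\cdots+B_l(v)+b_{l+1}+\cdots+b_t
\]
we have $H>v^{l\lambda/t}=v^{\lambda/2}\geq v$. So, by the Cauchy--Davenport
theorem,
\[
|\{s:H(s)>v\}|\geq\min\{p,\,1+l(a(v)-1)\}\geq1+\frac{p-1}{m-1}\,(a(v)-1).
\]
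Integrating over $v$ gives
\[
\sum_{s\in\bez_p}H(s)\geq1+\frac{p-1}{m-1}\,(\sigma-1).
\]
Define $\kappa$ by $m^\kappa=\min\{p,m^\lambda\}$, so that
$1<\kappa\leq\lambda$. The convex function $x^\kappa$ is at most the linear
function $1+\frac{p-1}{m-1}(x-1)$ at $x=1$ and at $x=m$, and hence at
$x=\sigma$. Therefore
\[
\sum_{s\in\bez_p}H(s)\geq\sigma^\kappa=m^\kappa(\sigma/m)^\kappa
\geq m^\kappa(\sigma/m)^\lambda,
\]
which is (\ref{oneprime}).

For general $q$ we use induction on the number of prime factors. Write $q=pq'$,
and identify $\bez_q$ with $\bez_p\times\bez_{q'}$ and $R_q$ with
$R_p\times R_{q'}$. Let $\overline H$ and $\overline f_j$ be the functions on
$\bez_p$ and $R_p$ obtained by taking means over the second coordinate, and let
$c'=\prod_{p'\mid q'}\min\{1,m(p')^\lambda/p'\}$. For any
$b_1,\ldots,b_t\in R_p$, the functions $f_j(b_j,\cdot)$ and
$H(b_1+\cdots+b_t,\cdot)$ satisfy the hypothesis modulo $q'$. So
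\[
\overline H(b_1+\cdots+b_t)\geq c'\prod_{j=1}^t\overline f_j(b_j)^{\lambda/t}.
\]
Now apply the prime case to the functions $\overline f_j$ and $\overline H/c'$.
\end{proof}

The total loss over all primes is measured by the following quantity.

\begin{definition}\label{defpi}
For $\lambda>1$, let
\[
\Pi(\lambda)=\prod_p\max\left\{1,\frac p{m(p)^\lambda}\right\}.
\]
\end{definition}

By (\ref{mp}), only finitely many of the factors differ from $1$. So the
constant in Lemma~\ref{product} is at least $1/\Pi(\lambda)$, however many
prime factors $q$ may have.

Inside a single residue class there is no such loss. Here we use the notation
of Section~\ref{sums}.

\begin{lemma}\label{class}
Let $u=2^k+1$, and let $X$ be sufficiently large in terms of $w$. If
$B\subseteq P_r$ and $\mu(B)\geq w^{-1/(6u)}$, then $|uB^{(k)}|\gg\mu(B)M$.
\end{lemma}

\begin{proof}
Write $\delta=\mu(B)$, so that $\delta\leq2$ and $w^{-1/3}\leq\delta^{2u}$. The
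integral $\mathcal E=\int_0^1|\Phi_B|^{2u}$ counts the solutions in $B$ of
\[
\psi(p_1)+\cdots+\psi(p_u)=\psi(p_{u+1})+\cdots+\psi(p_{2u}),
\]
each with weight $\mu(p_1)\cdots\mu(p_{2u})$. Sums of $u$ values of $\psi$ on
$B$ are in bijection with the elements of $uB^{(k)}$, so the Cauchy--Schwarz
inequality gives $\delta^{2u}\leq|uB^{(k)}|\,\mathcal E$. It is therefore enough
to show that $\mathcal E\ll\delta^{2u-1}/M$.

Allowing $p_{2u}$ to range over all of $P_r$ can only increase the count. Hence,
with $I$ and $\rho$ as in Lemma~\ref{uniform},
\[
\mathcal E\leq\int_0^1\Phi_B^u\,\overline{\Phi_B}^{\,u-1}\,\overline\Phi
\leq\int_0^1\Phi_B^u\,\overline{\Phi_B}^{\,u-1}\,\overline I
+\delta\sup|\Phi-I|\int_0^1|\Phi_B|^{2u-2}.
\]
The first integral on the right is a sum of values of $\rho$ with nonnegative
weights of total $\delta^{2u-1}$, so it is $O(\delta^{2u-1}/M)$. The last
integral is again a weighted count of solutions, so it is at most
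$\int_0^1|\Phi|^{2u-2}$. Since $2u-2=2^{k+1}$, Lemma~\ref{uniform} shows that
the second term is $O(\delta w^{-1/3}/M)$, which is $O(\delta^{2u-1}/M)$.
\end{proof}

We can now put the residue classes together. (Reductions of this kind, from
sumsets of primes to sumsets of residues, were made by Chipeniuk and Hamel
\cite{CH} and by Matom\"aki \cite{Mat}.)

\begin{theorem}\label{dense}
Let $K\geq1$, let $1<\lambda\leq2$, and let $X$ be sufficiently large in terms
of $k$ and $K$. Let $P$ be a set of primes in $(X/2,X]$ with
$\sum_{p\in P}\log p\geq X/(4K)$, and let $A=P^{(k)}$. Then, with $t=4k$ and
$u=2^k+1$,
\[
|tuA|\gg\frac{X^k}{K^\lambda\,\Pi(\lambda)} .
\]
\end{theorem}

\begin{proof}
Let $w=\lceil(4K)^{6u}\rceil$, and define $V$, $W$, $M$ and $\mu$ as in
Section~\ref{sums}. For each invertible class $r$ modulo $W$, let
$\delta_r=\mu(P\cap P_r)$. Each $\delta_r$ is at most $2$, and their mean is
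\[
\frac2X\sum_{p\in P}\log p\geq\frac1{2K}.
\]
For $b\in R_V$, let $g(b)$ be the largest $\delta_r$ with $r^k\equiv b\pmod V$.
The map $r\mapsto r^k$ is a homomorphism from the invertible classes modulo $W$
onto $R_V$, so its fibres have equal size, and $\mean_{R_V}g\geq1/(2K)$. Put
\[
f(b)=\begin{cases}
g(b)/2&\text{if }g(b)\geq1/(4K);\\
0&\text{otherwise.}
\end{cases}
\]
Then $0\leq f\leq1$ and $\mean_{R_V}f\geq1/(8K)$. By Lemma~\ref{class} there is
a constant $c_2=c_2(k)>0$ such that, for every $b\in R_V$, the set $uA$ has at
least $c_2f(b)M$ elements congruent to $ub$ modulo $V$.

For $s\in\bez_V$, let $N(s)$ be the number of elements of $tuA$ that are
congruent to $us$ modulo $V$. Suppose that $s=b_1+\cdots+b_t$, where every
$f(b_j)$ is positive. A sum of nonempty sets is at least as large as each of
them, so
\[
\frac{N(s)}{c_2M}\geq\max_jf(b_j)\geq\prod_{j=1}^tf(b_j)^{\lambda/t}.
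\]
The inequality between the outer terms is trivial if some $f(b_j)=0$. We may
therefore apply Lemma~\ref{product}, with $q=V$, $H=N/(c_2M)$ and every $f_j$
equal to $f$, to obtain
\[
\sum_{s\in\bez_V}N(s)\geq\frac{c_2MV}{(8K)^\lambda\,\Pi(\lambda)} .
\]
Each element of $tuA$ is counted at most $u$ times on the left, and
$MV=X^k/(2k)$. The result follows.
\end{proof}

Combining this with Lemma~\ref{generate} gives the result that we have been
aiming for.

\begin{theorem}\label{frobenius}
There is a constant $C_0=C_0(k)$ such that, under the hypotheses of
Theorem~{\rm\ref{dense}}, every integer $n\geq C_0K^\lambda\Pi(\lambda)X^k$ is
a sum of elements of $A$.
\end{theorem}

\begin{proof}
Write $U=K^\lambda\Pi(\lambda)$, so that $U\geq1$. Fix $a\in A$, and note that
$2^{-k}X^k<a\leq X^k$. Let $S\subseteq\bez_a$ be the set of residues of sums of
at most $tu$ elements of $A$, the empty sum included. A residue class modulo $a$
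contains at most $2^ktu$ integers from $[1,tuX^k]$, so Theorem~\ref{dense} gives
$|S|\gg a/U$. As $X$ is large, $A$ has an element other than $a$. This element
is coprime to $a$, so $S$ generates $\bez_a$.

By Lemma~\ref{generate}, we have $hS=\bez_a$ for some $h\ll U$. Choose $C_0$ so
that $htu\leq C_0U$. Then $n$ is congruent modulo $a$ to a sum of at most $C_0U$
elements of $A$. This sum is at most $C_0UX^k\leq n$, and we make up the
difference with copies of $a$.
\end{proof}

\section{Applications}\label{applications}

In this section we determine the orders of $s_k(K)$ and $s_k^*(K)$. We are still
free to choose $\lambda$ in Theorem~\ref{frobenius}, and our first task is to
check that the best choice leads to $Q_k$.

For each prime $p$ let $\lambda_p=\log p/\log m(p)$, with $\lambda_p=\infty$ if
$m(p)=1$. Then $\lambda_p>1$, and $\lambda_p\to1$ by (\ref{mp}). So we may list
the primes in non-increasing order of $\lambda_p$. For $y\geq1$, let $q_0(y)$ be
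the product of the longest initial segment of this list for which
$m(q_0(y))\leq y$. Note that $q_0(y)$ is even, since $m(2)=1$.

\begin{lemma}\label{choose}
\begin{enumerate}[{\rm (a)}]
\item For all $y\geq1$ and $\lambda>1$, we have
$Q_k(y)\leq y^\lambda\Pi(\lambda)$.
\item For all sufficiently large $y$ there is a $\lambda\in(1,2]$ such that,
with $q_0=q_0(y)$,
\[
y^\lambda\Pi(\lambda)\leq2k\,\frac{q_0y}{m(q_0)}\leq8k^2Q_k(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $q$ is squarefree and $m(q)\leq y$, then
\[
q=m(q)^\lambda\prod_{p\mid q}\frac p{m(p)^\lambda}\leq y^\lambda\Pi(\lambda).
\]

(b) Let $p_*$ be the first prime in the list that does not divide $q_0$, and let
$\lambda=\lambda_{p_*}$. If $y$ is large then $\lambda\leq2$. We have
$p\geq m(p)^\lambda$ when $p$ divides $q_0$, and $p\leq m(p)^\lambda$ otherwise,
so $\Pi(\lambda)=q_0/m(q_0)^\lambda$. Let $z=y/m(q_0)$, so that
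$1\leq z<m(p_*)$. Using (\ref{mp}), we get
\[
y^\lambda\Pi(\lambda)=q_0z^\lambda\leq q_0z\,m(p_*)^{\lambda-1}
=q_0z\,\frac{p_*}{m(p_*)}\leq2kq_0z .
\]

It remains to show that $Q_k(y)\geq q_0z/(4k)$. If $z<4k$, this holds because
$Q_k(y)\geq q_0$. Otherwise, let $p$ be the largest prime factor of $q_0$, and
use Bertrand's postulate to pick a prime $p'$ with $m(p)z/2<p'\leq m(p)z$. By
(\ref{mp}) we have $p'>p$, so $q=q_0p'/p$ is squarefree. Now
$m(q)\leq m(q_0)z=y$, and $q>q_0z\,m(p)/(2p)\geq q_0z/(4k)$.
\end{proof}

For the lower bound we use the colouring of Hegyv\'ari and Hennecart \cite{HH}.

\begin{proposition}\label{lower}
If $K\geq3k$, then $s_k(K)\geq Q_k(K/3)$.
\end{proposition}

\begin{proof}
Let $q=Q_k(K/3)$. If $x$ is coprime to $q$, colour $x^k$ by its residue modulo
$q$. If not, colour it by the least prime that divides both $x$ and $q$. At most
$k$ primes have $m(p)=1$, so $q$ has at most $k+\log_2m(q)$ prime factors. Thus
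we have used at most $2m(q)+k\leq K$ colours.

Let $n$ be any positive integer congruent to $q$ modulo $q^2$. If $p$ divides
$q$, then $p^2$ divides every power with colour $p$, but it does not divide $n$.
So any monochromatic representation of $n$ has all of its terms in one
invertible class modulo $q$. As $q$ divides $n$, the number of terms must be a
multiple of $q$.
\end{proof}

\begin{theorem}\label{main}
Let $k\geq2$. Then, for all $K\geq1$,
\[
s_k(K)\asymp s_k^*(K)\asymp Q_k(K).
\]
\end{theorem}

\begin{proof}
All three quantities are positive and non-decreasing in $K$, so we may assume
that $K$ is large. Choose $\lambda$ by Lemma~\ref{choose}(b) with $y=K/3$, and
let $U=K^\lambda\Pi(\lambda)$. Then $U\leq72k^2Q_k(K/3)$.

Let the $k$th powers of primes be coloured with $K$ colours, and let $n$ be
large. Define $X$ by $n=C_0UX^k$. By the prime number theorem, the sum of
$\log p$ over $(X/2,X]$ is at least $X/4$. So there is a set $P$ of primes in
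this interval such that $P^{(k)}$ is monochromatic and
$\sum_{p\in P}\log p\geq X/(4K)$. By Theorem~\ref{frobenius}, $n$ is a sum of
elements of $P^{(k)}$. Each of these exceeds $2^{-k}X^k$, so there are at most
$2^kC_0U$ terms.

Together with Proposition~\ref{lower} and Lemma~\ref{choose}(a), this gives
\[
Q_k(K/3)\leq s_k(K)\leq s_k^*(K)\ll U\ll Q_k(K/3)\leq Q_k(K)\leq U .\qedhere
\]
\end{proof}

For the squares we can be completely explicit. Let $p_1,p_2,\ldots$ be the odd
primes in increasing order.

\begin{theorem}\label{squares}
Let $K\geq3$, and let $r$ be the largest integer such that
$\prod_{i=1}^r(p_i-1)/2\leq K$. Then
\[
s_2(K)\asymp s_2^*(K)\asymp2^rK\log\log K .
\]
\end{theorem}

\begin{proof}
We may assume that $K$ is large. For $k=2$ we have
$\lambda_2=\lambda_3=\infty$, while for $p\geq5$
\[
\lambda_p=1+\frac{\log\big(2p/(p-1)\big)}{\log\big((p-1)/2\big)},
\]
which decreases as $p$ increases. So $q_0=q_0(K)$ is $2p_1\cdots p_r$. By
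Lemma~\ref{choose} and Mertens' theorem,
\[
Q_2(K)\asymp\frac{q_0K}{m(q_0)}=2^{r+1}K\prod_{i=1}^r\frac{p_i}{p_i-1}
\asymp2^rK\log p_r .
\]
The prime number theorem gives $p_r\sim\log K$, and we are done by
Theorem~\ref{main}.
\end{proof}

For general $k$, we record the answer in the form in which the earlier bounds
were stated.

\begin{theorem}\label{higher}
Let $k\geq2$. As $K\to\infty$, each of $s_k(K)$ and $s_k^*(K)$ is
\[
K\exp\left(\frac{(\log k+o(1))\log K}{\log\log K}\right).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{main} it is enough to estimate $q=Q_k(K)$. Let $\omega(q)$ be
the number of prime factors of $q$. Then
$q\leq Kk^{\omega(q)}q/\varphi(q)$. The standard bounds
$\omega(q)\leq(1+o(1))\log q/\log\log q$ and $q/\varphi(q)\ll\log\log q$ show
first that $\log q\leq(1+o(1))\log K$, and then that $q$ is at most the stated
quantity.

In the other direction, let $q'$ be the product of the first $j$ primes
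congruent to $1$ modulo $k$, where $j$ is as large as possible subject to
$m(q')\leq K$. By the prime number theorem for arithmetic progressions,
$j\sim\log K/\log\log K$, and the next such prime is $O(\log K)$. Hence
$q\geq q'\geq k^jm(q')\gg k^jK/\log K$.
\end{proof}

We finish with two directions in which one might go further. The first is to
replace $x^k$ by another polynomial. Two special features of $k$th powers were
used above: every element of $R_p$ has the same number of $k$th roots, and the
derivative does not vanish at an invertible point unless $p$ divides $k$.
Neither feature is shared by polynomials in general.

\begin{question}\label{polynomials}
Let $f$ be a nonconstant polynomial that maps the positive integers to positive
integers, and whose values have no common factor. If the values of $f$ are
coloured with $K$ colours, what is the order of the number of terms needed to
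write every large integer as a monochromatic sum?
\end{question}

The second concerns the constants, which we have made no attempt to optimise.
Our method gives away a bounded factor at several points, and it does not lead
to an asymptotic formula even for the squares.

\begin{question}\label{constant}
Does $s_2(K)/Q_2(K)$ tend to a limit as $K\to\infty$?
\end{question}

\end{document}
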